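\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lema}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{The graphs cospectral with the $2$-clique extension of the square grid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we correct the theorem of Yang, Abiad and Koolen that the $2$-clique extension of the $(t+1)\times(t+1)$-grid is determined by its spectrum for large $t$. That statement is false: there is a cospectral mate for every $t\geq 2$. We give a short, self-contained proof that this mate is the only one when $t\geq 10^5$. The proof uses neither Hoffman graphs nor Ramsey theory.\\[7pt]
2020 Math.\ Subj.\ Class.: 05C50, 05C75.
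\end{abstract}

\section{Introduction}\label{intro}
Yang, Abiad and Koolen \cite[Theorem 1.1]{YAK} stated that, for all sufficiently large $t$, the $2$-clique extension of the $(t+1)\times(t+1)$-grid is the only graph with spectrum
\begin{equation}\label{spec}
\big\{(4t+1)^{1},~(2t-1)^{2t},~(-1)^{(t+1)^{2}},~(-3)^{t^{2}}\big\}.
\end{equation}
\emph{This statement is false, so it has no proof, simple or otherwise.} We give a counterexample, and then a simple proof of the corrected statement under the same hypotheses.

Both of our graphs have vertex set $\{0,1,\ldots,t\}^2\times\{+1,-1\}$. In $G_t$, distinct vertices $(i,j,\epsilon)$ and $(i',j',\epsilon')$ are adjacent if $i=i'$ or $j=j'$. This is the $2$-clique extension of the grid. Let
$$X=\{(i,j,\epsilon)\mid \text{exactly one of $i$ and $j$ is } 0\}.$$
The graph $H_t$ is obtained from $G_t$ by changing only the adjacencies inside $X$: two distinct vertices of $X$ are adjacent in $H_t$ if and only if they have the same sign $\epsilon$.

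\begin{thm}\label{mate}
For every $t\geq2$, the graphs $G_t$ and $H_t$ have spectrum \eqref{spec} and are not isomorphic.
\end{thm}

\begin{thm}\label{main}
Let $G$ be a graph with spectrum \eqref{spec}. If $t\geq10^5$, then $G$ is isomorphic to $G_t$ or to $H_t$.
\end{thm}

\begin{remark}
$(i)$ We have not optimized the bound on $t$. Some bound is needed, since for $t=3$ the $2$-clique extension of the Shrikhande graph \cite{Sh} is a third example.

$(ii)$ The step of \cite{YAK} that overlooks $H_t$ is identified in Remark \ref{gap}.
\end{remark}

A regular graph is \emph{co-edge-regular} if all pairs of distinct nonadjacent vertices have the same number of common neighbors. We will see in Section \ref{sec:mate} that $H_t$ violates both conditions in the next statement, so the conclusion of \cite{YAK} is recovered under either of them.

\begin{cor}\label{cor}
Let $G$ have spectrum \eqref{spec} with $t\geq10^5$. If $G$ is co-edge-regular, or if no two nonadjacent vertices have exactly $2t+2$ common neighbors, then $G$ is isomorphic to $G_t$.
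\end{cor}

The interest in this spectrum comes from the characterization of the Grassmann graphs $J_q(2D,D)$ by Gavrilyuk and Koolen \cite{GK}. The local graphs arising there are co-edge-regular, so $H_t$ is no obstacle to that application. The co-edge-regular case of Corollary \ref{cor} is due to Hayat, Koolen and Riaz \cite{HKR}, who treated all $s$-clique extensions and needed only $t\geq1188$ for $s=2$.

The passage from $G_t$ to $H_t$ is an instance of the switching of Wang, Qiu and Hu \cite{WQH}, and we claim no novelty for the method. Abiad and Ge \cite{AG} gave criteria for this switching to produce nonisomorphic graphs, in particular from clique extensions. Cospectral mates of clique extensions of certain Latin square graphs were constructed by Ge and Koolen \cite{GeK}.

The proof in \cite{YAK} starts from a structure theorem of Koolen, Yang and Yang \cite{KYY}, which rests on Hoffman graphs and Ramsey theory, and continues with a case analysis of indecomposable factors. Our starting point is a single identity, Lemma \ref{rownorm}, whose co-edge-regular case is the sum-of-squares identity used in \cite{HKR}. With a claw argument in the style of Bose and Laskar \cite{BL}, it produces a system of lines. These play the part of the quasi-cliques of \cite{KYY,YAK} and of the lines of \cite{HKR}, and the idea of counting them is also taken from \cite{YAK,HKR}. One small Gram matrix then replaces the case analysis. No result of these papers is used in the proofs of Theorems \ref{mate} and \ref{main}.

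Section \ref{sec:prel} contains the notation and the identity. Theorem \ref{mate} is proved in Section \ref{sec:mate}. We construct the lines in Section \ref{sec:lines}, find their number and order in Section \ref{sec:order}, and complete the proof of Theorem \ref{main} in Section \ref{sec:finish}.

\section{Preliminaries}\label{sec:prel}
All graphs are finite and simple. We write $N[x]$ for the set consisting of a vertex $x$ and its neighbors, and put $c(x,y)=|N[x]\cap N[y]|$. The identity matrix, all-ones matrix and all-ones vector are $I$, $J$ and $\one$, and $\chi_U$ is the characteristic vector of a set $U$.

For real symmetric matrices, $K\preceq K'$ means that $K'-K$ is positive semidefinite. We use three standard facts (see for example \cite{BH}).
\begin{itemize}
\item If $K\preceq K'$, then for each $i$ the $i$-th largest eigenvalue of $K$ is at most that of $K'$.
\item The matrices $MM^T$ and $M^TM$ have the same nonzero eigenvalues, with multiplicities.
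\item A graph whose average valency equals its largest eigenvalue is regular.
\end{itemize}

Let $G$ be a graph with spectrum \eqref{spec} and adjacency matrix $A$. It has $n=2(t+1)^2$ vertices, and $\operatorname{tr}A^2=(4t+1)n$. Hence $G$ is regular with valency $4t+1$. The matrix $B=A+I$ satisfies $B\one=(4t+2)\one$ and $(B^2)_{xy}=c(x,y)$, and its eigenvalues on $\one^\perp$ are $2t$, $0$ and $-2$. Define
$$W=B^2-(2t-2)B-2tI-4J.$$
Its entries are
\begin{equation}\label{entries}
W_{xy}=\begin{cases}
0, & \text{if } x=y;\\
c(x,y)-(2t+2), & \text{if } x\sim y;\\
c(x,y)-4, & \text{otherwise.}
\end{cases}
\end{equation}

\begin{lema}\label{rownorm}
For every vertex $x$ of $G$, we have $\sum_y W_{xy}^2=4t^2$.
\end{lema}
\begin{proof}
We have $W\one=\big((4t+2)(2t+4)-2t-4n\big)\one=2t\one$. On the eigenspaces of $B$ for $2t$, $0$ and $-2$, the matrix $W$ acts as $2t$, $-2t$ and $2t$, respectively. So $W^2=4t^2I$, and the lemma is the $(x,x)$-entry of this equation.
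\end{proof}

\section{A cospectral mate of the $2$-clique extension}\label{sec:mate}
\begin{proof}[Proof of Theorem \ref{mate}]
The matrix $A(G_t)+I$ is the Kronecker product of $J_{t+1}\otimes I+I\otimes J_{t+1}-I$ with $J_2$, where $J_m$ is the all-ones matrix of order $m$. The first factor has spectrum $\{(2t+1)^1,t^{2t},(-1)^{t^2}\}$, so $G_t$ has spectrum \eqref{spec}.

Define vectors $u$ and $w$, both zero outside $X$, by
$$u_{(i,0,\epsilon)}=1,\qquad u_{(0,j,\epsilon)}=-1,\qquad w_{(i,0,\epsilon)}=w_{(0,j,\epsilon)}=\epsilon\qquad(1\leq i,j\leq t).$$
For $x,y\in X$, the $(x,y)$-entry of $A(G_t)+I$ is $\frac12(1+u_xu_y)$, and that of $A(H_t)+I$ is $\frac12(1+w_xw_y)$. Therefore
$$A(G_t)+I=B_0+\tfrac12uu^T,\qquad A(H_t)+I=B_0+\tfrac12ww^T,$$
where $B_0$ equals $\frac12$ on $X\times X$ and agrees with $A(G_t)+I$ elsewhere.

A vertex $(0,0,\epsilon)$ is adjacent to all of $X$. A vertex $(i,j,\epsilon)$ with $i,j\geq1$ has the four neighbors $(i,0,\pm1)$ and $(0,j,\pm1)$ in $X$. Both $u$ and $w$ sum to zero over $X$ and over each of these quadruples, so $B_0u=B_0w=0$. Since $u^Tu=w^Tw=4t$, the spectra of $A(G_t)+I$ and $A(H_t)+I$ both arise from that of $B_0$ by replacing one eigenvalue $0$ with $2t$. Thus $G_t$ and $H_t$ are cospectral.

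In $G_t$, any two distinct nonadjacent vertices have exactly $4$ common neighbors. In $H_t$, the nonadjacent vertices $(1,0,+1)$ and $(1,0,-1)$ have $2t+2>4$ common neighbors, namely $(0,0,\pm1)$ and $(1,j,\pm1)$ for $1\leq j\leq t$. So the graphs are not isomorphic.
\end{proof}

The nonadjacent vertices $(0,0,+1)$ and $(1,1,+1)$ of $H_t$ have $4$ common neighbors, so $H_t$ is not co-edge-regular. Hence Corollary \ref{cor} follows from Theorem \ref{main}.

\section{Constructing the lines}\label{sec:lines}
From now on, $G$ is a graph with spectrum \eqref{spec} and $t\geq10^5$.

\begin{prp}\label{lines}
There is a family of subsets of $V(G)$, called \emph{lines}, with vertex-line incidence matrix $M$, such that:
\begin{itemize}
\item[$(i)$] every vertex lies on exactly two lines, and every line has at least $1.91t$ vertices;
\item[$(ii)$] the symmetric matrix $P=MM^T-B-I$ has zero diagonal and entries in $\{0,\pm1\}$, with at most one nonzero entry in each row.
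\end{itemize}
\end{prp}
\begin{proof}
For a vertex $x$, let $E(x)=\{x\}\cup\{y\mid |W_{xy}|>0.05t\}$. By Lemma \ref{rownorm}, fewer than $1600$ vertices $y$ satisfy $|W_{xy}|>0.05t$, so $|E(x)|\leq1600$. Call a pair $x,y$ \emph{typical} if $y\notin E(x)$; this is symmetric in $x$ and $y$. By \eqref{entries}, a typical pair satisfies
\begin{equation}\label{typical}
\begin{aligned}
1.95t\leq c(x,y)&\leq2.05t+2 &&\text{if } x\sim y,\\
c(x,y)&\leq0.05t+4 &&\text{if } x\not\sim y.
\end{aligned}
\end{equation}
A \emph{near-clique} is a set $Y$ of at least $1.91t$ vertices in which every typical pair is adjacent. Thus $Y\subseteq N[y]\cup E(y)$ for every $y\in Y$. We need two claims.

\begin{claim}\label{two}
For every vertex $x$, the set $N[x]$ contains two disjoint near-cliques $Y_x$ and $Z_x$. Consequently, at most $0.18t+2$ vertices of $N[x]$ lie outside $Y_x\cup Z_x$.
\end{claim}
\begin{proof}
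Suppose that $x$ has pairwise nonadjacent neighbors $y_1,y_2,y_3$ such that all six pairs among these four vertices are typical. Inclusion-exclusion and \eqref{typical} give
$$4t+2=|N[x]|\geq\sum_i c(x,y_i)-\sum_{i<j}c(y_i,y_j)\geq5.7t-12,$$
which is false. So there is no such claw.

For a neighbor $z\notin E(x)$ of $x$, put
$$T(z)=N[x]\setminus\big(N[z]\cup E(x)\cup E(z)\big).$$
By \eqref{typical}, $|T(z)|\geq1.95t-3200\geq1.91t$. A typical nonadjacent pair in $T(z)$ would form a forbidden claw with $z$, so $T(z)$ is a near-clique. Fix such a $z$ and take $y\in T(z)$. Then $T(y)$ is defined and is also a near-clique. It is disjoint from $T(z)$, as a common vertex would form a forbidden claw with $y$ and $z$.
\end{proof}

Write $Y\approx Y'$ if the near-cliques $Y$ and $Y'$ have more than $1600$ common vertices.

\begin{claim}\label{equiv}
If $Y\approx Y'$, then $|Y\cap Y'|\geq1.73t$. Moreover, $\approx$ is an equivalence relation.
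\end{claim}
\begin{proof}
Choose $y\in Y\cap Y'$ and $z\in(Y\cap Y')\setminus E(y)$. The pair $y,z$ is typical, hence adjacent, and every vertex of $Y\cup Y'$ outside $E(y)\cup E(z)$ is adjacent to both. So
$$|Y\cup Y'|\leq c(y,z)+3200\leq2.09t.$$
It follows that $|Y\cap Y'|\geq1.73t$ and $|Y'\setminus Y|\leq0.18t$. If also $Y'\approx Y''$, then $|Y\cap Y''|\geq|Y'|-0.36t>1600$. This gives transitivity, and the other two axioms are clear.
\end{proof}

To each equivalence class we attach one line: the set of vertices $x$ for which $Y_x$ or $Z_x$ belongs to the class. As $Y_x$ and $Z_x$ are disjoint, every vertex lies on exactly two lines. If $x$ belongs to a near-clique $Y$, then by Claim \ref{two},
$$|Y\cap(Y_x\cup Z_x)|\geq1.91t-1600-(0.18t+2)>3200,$$
so $Y\approx Y_x$ or $Y\approx Z_x$. Hence the line attached to the class of $Y$ contains $Y$. This proves $(i)$, and shows that $P$ has zero diagonal.

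Let $x\neq y$ lie on exactly $\nu$ common lines, so that $P_{xy}=\nu-B_{xy}$. The two claims give
$$c(x,y)\geq1.73t\,\nu,$$
and, if $\nu=0$,
$$c(x,y)\leq4\cdot1600+2(0.18t+2)\leq0.5t.$$
By \eqref{entries}, the cases with $P_{xy}\neq0$ are as follows.
$$\begin{array}{c|c|c|l}
 & \nu & P_{xy} & \\ \hline
x\sim y & 0 & -1 & W_{xy}\leq-1.5t\\
x\sim y & 2 & 1 & W_{xy}\geq1.46t-2\\
x\not\sim y & 1 & 1 & W_{xy}\geq1.73t-4\\
x\not\sim y & 2 & 2 & W_{xy}\geq3.46t-4
\end{array}$$
Lemma \ref{rownorm} excludes the last case. In the other three, $W_{xy}^2>2t^2$, and by the same lemma this holds for at most one $y$ when $x$ is given. This proves $(ii)$.
\end{proof}

\section{Determining the order of the lines}\label{sec:order}
By Proposition \ref{lines} $(ii)$, the eigenvalues of $P$ lie in $[-1,1]$, and so
\begin{equation}\label{dominate}
MM^T\preceq B+2I.
\end{equation}
The right-hand side has spectrum $\{(4t+4)^1,(2t+2)^{2t},2^{(t+1)^2},0^{t^2}\}$.

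If distinct vertices $x$ and $y$ lie on two common lines, then $P_{xy}=1$. As this determines $y$ from $x$, two different lines share at most two vertices.

\begin{lema}\label{order}
There are exactly $2t+2$ lines, each of order $2t+2$. Moreover, $P$ is the adjacency matrix of a perfect matching on $V(G)$.
\end{lema}
\begin{proof}
Let $b$ be the number of lines. Suppose that $b\geq2t+3$, and let $M_0$ consist of $2t+3$ columns of $M$. Since $M_0M_0^T\preceq MM^T$, \eqref{dominate} shows that at most $2t+1$ eigenvalues of $M_0^TM_0$ exceed $2$. So at least two of them are at most $2$. Let $D$ be the diagonal matrix of the orders of the chosen lines, and put
$$S_0=D+J-M_0^TM_0.$$
All entries of $S_0$ lie in $\{0,\pm1\}$. Also $1.91tI-M_0^TM_0\preceq S_0$, so $S_0$ has two eigenvalues that are at least $1.9t$. Then $2(1.9t)^2\leq\operatorname{tr}S_0^2\leq(2t+3)^2$, which is false. Thus $b\leq2t+2$.

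Let $L_x$ and $L_x'$ be the two lines on $x$. The row sums of $MM^T=B+I+P$ give
$$|L_x|+|L_x'|=4t+3+(P\one)_x\leq4t+4.$$
By the inequality between the harmonic and arithmetic means,
$$b=\sum_x\Big(\frac1{|L_x|}+\frac1{|L_x'|}\Big)\geq\frac{4n}{4t+4}=2t+2.$$
So equality holds, which forces $|L_x|=|L_x'|=2t+2$ and $(P\one)_x=1$ for every $x$.
\end{proof}

\section{Finishing the proof of Theorem \ref{main}}\label{sec:finish}
Call $x$ and $y$ \emph{partners} if $P_{xy}=1$. Every vertex has exactly one partner, and two vertices on two common lines are partners. The equation $B=MM^T-I-P$ now reads:
\begin{itemize}
\item[$(*)$] Two distinct vertices are adjacent if and only if they lie on a common line, except that partners on only one common line are nonadjacent.
\end{itemize}
It remains to find how the lines meet and which vertices are partners. Consider the matrix
$$S=(2t+2)I+J-M^TM,$$
indexed by the $2t+2$ lines. Its diagonal entries are $1$, and $S_{LL'}=1-|L\cap L'|\in\{0,\pm1\}$ for $L\neq L'$.

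We have $M^TM\one=(4t+4)\one$, so $S\one=0$. By \eqref{dominate}, the other $2t+1$ eigenvalues of $M^TM$ are at most $2t+2$, and the smallest is at most $2$. Hence $S$ is positive semidefinite and has an eigenvalue that is at least $2t$.

Therefore $S$ is the Gram matrix of unit vectors $e_L$ with sum zero, any two of which are equal, opposite or orthogonal. Put $L$ and $L'$ in the same \emph{group} if $e_L=\pm e_{L'}$. Different groups are orthogonal, so the vectors of each group sum to zero, and each group splits into two halves of equal size with opposite vectors. Two different lines share no vertex if they are in the same half, two vertices if they are in opposite halves of a group, and one vertex if they are in different groups.

The nonzero eigenvalues of $S$ are the sizes of the groups. These sizes are even, their sum is $2t+2$, and one of them is at least $2t$. This leaves two cases. In both, the pairwise intersections of the lines partition $V(G)$, because each vertex is on exactly two lines.

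\begin{description}
\item[Case 1:] There is one group.

Let its halves be $\{R_0,\ldots,R_t\}$ and $\{C_0,\ldots,C_t\}$. Label the two vertices of $R_i\cap C_j$ as $(i,j,\pm1)$. They are partners, so by $(*)$ two distinct vertices are adjacent exactly when they lie on a common line. Thus $G$ is $G_t$.

\item[Case 2:] There are two groups, of sizes $2t$ and $2$.

Let the halves of the first be $\{R_1,\ldots,R_t\}$ and $\{C_1,\ldots,C_t\}$, and let the second be $\{L_{+1},L_{-1}\}$. For $1\leq i,j\leq t$ and $\epsilon=\pm1$, label the vertices by
\begin{align*}
R_i\cap C_j&=\{(i,j,\pm1)\}, & L_{+1}\cap L_{-1}&=\{(0,0,\pm1)\},\\
R_i\cap L_\epsilon&=\{(i,0,\epsilon)\}, & C_j\cap L_\epsilon&=\{(0,j,\epsilon)\}.
\end{align*}
Each intersection in the first row is a pair of partners.

For $k\neq i$, let $v=\chi_{R_i}-\chi_{R_k}$. Every line other than $R_i$ and $R_k$ meets these two disjoint lines in equally many vertices, so $MM^Tv=(2t+2)v$. Since $v\perp\one$, we have $v^TBv\leq2t\,v^Tv$, and hence
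$$v^TPv=(2t+1)\,v^Tv-v^TBv\geq v^Tv.$$
As $P$ is a permutation matrix, this forces $Pv=v$. So $R_i$ contains the partner of each of its vertices. All vertices of $R_i$ other than $(i,0,+1)$ and $(i,0,-1)$ are already paired, so these two are partners. In the same way, $(0,j,+1)$ and $(0,j,-1)$ are partners.

By $(*)$, two distinct vertices of $X$ are adjacent exactly when they have the same sign. Any other two distinct vertices are adjacent exactly when they agree in the first or the second coordinate. Thus $G$ is $H_t$.
\end{description}
This proves Theorem \ref{main}. \hfill$\square$

\begin{remark}\label{gap}
Case 2 is lost in \cite{YAK} in the proof of Proposition 6.1 (arXiv numbering). That proof considers a factor $\mathfrak g_3$, with nonadjacent slim vertices $x,x'$ and fat vertices $F_1\sim x$, $F_2\sim x,x'$ and $F_3\sim x'$. It asserts that $x'$ has no neighbor in the quasi-clique of $F_1$. However, the quasi-cliques of $F_1$ and $F_3$ may intersect. In $H_t$, take $x=(1,0,+1)$ and $x'=(1,0,-1)$. The three quasi-cliques are $L_{+1}$, $R_1$ and $L_{-1}$, and $x'$ has the two neighbors $(0,0,\pm1)$ in $L_{+1}$.
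\end{remark}

\end{document}
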